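\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\uca}{\overline{\mathcal{C}}}
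\newcommand{\dv}{\underline{\dim}\,}

\begin{document}

\title{Cluster Algebras, Invariant Theory, and Flagged Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach a complete flag to every vertex of a quiver without loops. We prove that, for every dimension vector, the resulting semi-invariant ring is an upper cluster algebra with no frozen variable inverted. The seed is given by an explicit algorithm, and its quiver has a rigid potential making it a polyhedral cluster model. Fei proved this for the $m$-arrow Kronecker quiver with two equal dimensions. Our proof realizes the representation space as a Schubert cell of a Kac--Moody group. It also gives a cluster structure and a polyhedral basis for the highest weight vectors on any direct sum of abelian nilradicals.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Fk1,Fk2} Fei attached a complete flag to each end of the $m$-arrow Kronecker quiver with dimension vector $(l,l)$. He showed that the semi-invariant ring is an \emph{upper cluster algebra}. He also found a \emph{polyhedral cluster model} for it: a potential whose generic characters form a basis indexed by the lattice points of a cone. This expresses Kronecker coefficients through lattice point counts.

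Similar results are known for tuples of complete flags \cite{Fs1,FW} and for some rings obtained by projection \cite{Fs2}. Recently Fan and Fei \cite{FF} folded the Kronecker seed, and obtained an upper cluster structure and a polyhedral theta basis for tuples of symmetric matrices. The seeds of \cite{Fk2,FF} are glued from hives of a single size, and their construction uses inverses of the matrices.

We remove the restrictions on both the quiver and the dimension vector. Let $Q^\flat$ be obtained from a quiver $Q$ with dimension vector $\beta$ by attaching at each vertex $v$ an arm with dimensions $1,2,\dots,\beta(v)-1$. Let $\beta^\flat$ be the resulting dimension vector.

\begin{theorem}[=Theorem \ref{T:quiver}]
For every quiver $Q$ without loops and every $\beta$, the ring $\SI_{\beta^\flat}(Q^\flat)$ is isomorphic to a graded upper cluster algebra $\uca(\Delta_{Q,\beta},\x;\bsig)$, with no frozen variable inverted.
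\end{theorem}

The quiver $Q$ may be wild and may have oriented cycles. The seed is read off from $(Q,\beta)$ and an ordering of the arrows by an explicit sequence of mutations and deletions.

\begin{theorem}[=Theorem \ref{T:model}(2)]
There is a rigid potential $W$ on $\Delta_{Q,\beta}$ such that $(\Delta_{Q,\beta},W)$ is a polyhedral cluster model. Its cone is cut out by the dimension vectors of the subrepresentations of the injective modules at frozen vertices.
\end{theorem}

The method is not limited to quivers. Let $L$ be a semisimple group with maximal unipotent subgroup $U$. In Definition \ref{D:adm} we call an $L$-module \emph{admissible} if it is a direct sum of nilradicals of parabolic subalgebras with Levi type $L$, subject to a condition on root lengths. The condition always holds for abelian nilradicals. So we may add, in any numbers and together with their duals,
\begin{itemize}
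\item the modules $V$, $S^2V$, $\Lambda^2V$ and $V\otimes V'$, for distinct factors $\SL(V)$, $\SL(V')$ of $L$;
\item vector modules of orthogonal factors, half-spin modules of $\mathrm{Spin}_{10}$, and the $27$-dimensional module of $E_6$.
\end{itemize}

\begin{theorem}[=Theorems \ref{T:adm} and \ref{T:model}(1)]
If $X$ is admissible, then $\C[X]^U$ is a graded upper cluster algebra. It has a basis that contains all cluster monomials and is indexed by the lattice points of a rational polyhedral cone.
\end{theorem}

The rings of \cite{Fk2} and \cite{FF} are the cases $X=(V\otimes V')^{\oplus m}$ with $\dim V=\dim V'$, and $X=(S^2V)^{\oplus m}$. Our proofs do not use those cases, and we do not compare our seeds with theirs. The formula for Kronecker coefficients that we obtain (Corollary \ref{C:KC}) still has signs. For recent work on sign-free rules see \cite{FX,GF}.

The proof has three parts.

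First, every admissible module is $U$-equivariantly a Schubert cell of a Kac--Moody group, whose Dynkin diagram we build one summand at a time (Proposition \ref{P:real}). The Weyl group elements used are the elementary ones of Brink and Howlett \cite{BH}. We have not found this realization in the literature.

Second, we pass from the cluster structure on a Schubert cell \cite{GLS,GY} to its ring of invariants. The mutation sequence is M\'enard's \cite{Me}, and the use of irreducible factors of minors is Leclerc's idea \cite{Le}. This sequence gives upper cluster structures on open Richardson varieties, by \cite{CK,CGG} in finite type and by Bao and Ye \cite{BY} in Kac--Moody type; see also \cite{Bi}. Those theorems invert the frozen variables, whereas multiplicities require the ring itself. We give an independent proof for the ring itself, using locally nilpotent derivations.

Third, we give a criterion for polyhedral cluster models (Proposition \ref{P:crit}), based on Qin's work \cite{Q}. Unlike the criterion of \cite{FW}, it does not need optimized seeds, which can fail to exist already for $l=m=2$ \cite{Fk2}. For theta bases, \cite{FF} reaches a similar conclusion through the valuative independence theorem of \cite{CMMM}.

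The paper is organized as follows. Section \ref{S:basic} constructs the Schubert cell. Sections \ref{S:minors} and \ref{S:UCA} collect lemmas on minors and on upper cluster algebras. Section \ref{S:cell} treats the invariants of a Schubert cell, and Section \ref{S:main} deduces the first main theorem. Section \ref{S:QP} constructs the cluster models. Section \ref{S:mult} contains the multiplicity formulas and an example.

\subsection*{Notations and Conventions}
We work over $\C$. Vectors are rows, modules over path algebras are right modules, and paths are composed from left to right. We put $[n]=\{1,\dots,n\}$ and $[a]_+=\max(a,0)$. Monomials and Laurent monomials have coefficient one, and a \emph{monomial} has nonnegative exponents. Vertices $v$ with $\beta(v)=0$ are discarded.

\part{$\SI_{\beta^\flat}(Q^\flat)$ as an Upper Cluster Algebra}

\section{Basic Objects}\label{S:basic}

\subsection{Flagged quivers}
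The space $\Rep_\beta(Q)$ has one summand for each arrow $a$, consisting of the $\beta(ta)\times\beta(ha)$ matrices. The group $\SL_\beta=\prod_v\SL_{\beta(v)}$ acts on it, and $\SI_\beta(Q)$ is the ring of invariants. Let $U_\beta\subset\SL_\beta$ be the upper unitriangular subgroup. Each arm of $Q^\flat$ is oriented linearly, either towards its vertex or away from it. The following is standard; compare \cite[Section 3]{Fk1}.

\begin{lemma}\label{L:transfer}
We have $\SI_{\beta^\flat}(Q^\flat)\cong\C[\Rep_\beta(Q)]^{U_\beta}$. The weights along the arms record highest weights on the right-hand side.
\end{lemma}

\begin{proof}
Consider an arm ending in dimension $l$, and take invariants at its other $l-1$ vertices. By the Cauchy formula, the resulting ring contains each irreducible $\SL_l$-module exactly once. In its spectrum the standard flag has a dense orbit, with stabilizer a maximal unipotent subgroup $U$. So the ring embeds in $\C[\SL_l/U]$, and the two are equal because their decompositions agree. Now use $(M\otimes\C[\SL_l/U])^{\SL_l}\cong M^U$ at each vertex \cite{Gr}.
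\end{proof}

\subsection{Schubert cells}
We refer to \cite{Ku} for Kac--Moody groups. Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix with symmetrizer $d$, so that $d_ic_{ij}=d_jc_{ji}$. We write $\alpha_i,\omega_i,e_i,f_i,s_i$ for the simple roots, fundamental weights, Chevalley generators and simple reflections. Let $N$ be the positive unipotent subgroup of the Kac--Moody group. Let $\bar w$ be the usual lift of a Weyl group element $w$, as in \cite{FZ}.

Put $\Phi(w)=\{\gamma>0\mid w^{-1}\gamma<0\}$. If $w'\Phi(w)$ consists of positive roots, then $\ell(w'w)=\ell(w')+\ell(w)$ and $\Phi(w'w)=\Phi(w')\sqcup w'\Phi(w)$. The root spaces of $\Phi(w)$ span the Lie algebra $\mathfrak n(w)$ of a unipotent group $N(w)$ of dimension $\ell(w)$. The \emph{Schubert cell}
$$Z_w=N/(N\cap\bar wN\bar w^{-1})$$
is isomorphic to $N(w)$ through the quotient map. The group $N$ acts on $Z_w$ from the left, and the maximal torus grades $\C[Z_w]$ by the root lattice.

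For $J\subseteq I$ of finite type, let $w_0^J$ be the longest element of the corresponding parabolic subgroup. Let $\mathfrak l_J$ be the corresponding semisimple subalgebra, and $N_J\subset N$ its maximal unipotent group.

\subsection{The realization}
Let $L$ be a simply connected semisimple group with Cartan matrix $C_J$ and maximal unipotent subgroup $U$.

\begin{definition}\label{D:adm}
An $L$-module $X=X_1\oplus\dots\oplus X_m$ is \emph{admissible} if there is a symmetrizer $d$ of $C_J$ with the following property. For each $c$ there is a Cartan matrix $C^{(c)}$ of finite type on $J\sqcup\{a_c\}$ such that
\begin{enumerate}
\item $C^{(c)}$ extends $C_J$ and is symmetrized by an extension of $d$;
\item $X_c$ is isomorphic to the sum of the root spaces of $C^{(c)}$ whose roots have positive $\alpha_{a_c}$-coefficient.
\end{enumerate}
We call $X$ \emph{simply laced} if all $C^{(c)}$ are symmetric.
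\end{definition}

Choose $d$ so that the long roots of all simple factors of $L$ have the same length. Then (1) holds for every abelian nilradical. Indeed, in that case either $a_c$ is joined to at most one component of $J$, or its component is of type $A$.

We grade $\C[X]$ by $L$-weights and by $\Z^m$. In the second grading, a coordinate on a root space of $X_c$ has degree $r$ in the $c$-th place, where $r$ is the $\alpha_{a_c}$-coefficient of the root. For abelian nilradicals this is the usual multidegree.

\begin{proposition}\label{P:real}
Let $X$ be admissible. There are a symmetrizable generalized Cartan matrix $C$ on $I=J\sqcup\{a_1,\dots,a_m\}$ extending $C_J$, an element $w$, and an isomorphism of varieties $X\cong Z_w$ that identifies the actions of $U$ and $N_J$. Functions homogeneous for the root lattice are homogeneous for the grading of $\C[X]$. If $X$ is simply laced, then $C$ is symmetric.
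\end{proposition}

\begin{proof}
We construct by induction a symmetrizable matrix on $I_c=J\sqcup\{a_1,\dots,a_c\}$, an element $\tau_c$ of its Weyl group, and an injection $\iota_c\colon J\to I_c$, such that
\begin{equation}\label{eq:tau}
\tau_c\,\alpha_{\iota_c(j)}=\alpha_j\qquad(j\in J).
\end{equation}
The Weyl group preserves the invariant form, so \eqref{eq:tau} implies that $\iota_c$ preserves Cartan entries and the symmetrizer. We start with $\tau_0=1$ and $\iota_0=\mathrm{id}$.

Put $J'=\iota_{c-1}(J)$. Join $a_c$ to $J'$ as it is joined to $J$ in $C^{(c)}$, and join it to no other node of $I_{c-1}$. The new matrix is symmetrizable by Definition \ref{D:adm}(1). The set $K=J'\sqcup\{a_c\}$ has Cartan matrix $C^{(c)}$. Put
$$\pi_c=w_0^{J'}w_0^{K},\qquad \tau_c=\tau_{c-1}\pi_c.$$
The element $\pi_c^{-1}$ sends the simple roots of $J'$ to simple roots of $K$. Define $\iota_c$ by $\alpha_{\iota_c(j)}=\pi_c^{-1}\alpha_{\iota_{c-1}(j)}$. Then \eqref{eq:tau} holds. Finally put $w=\tau_m$.

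The set $\Phi(\pi_c)$ consists of the roots of $K$ with positive $\alpha_{a_c}$-coefficient. The element $\tau_{c-1}$ does not change this coefficient, so $\tau_{c-1}\Phi(\pi_c)$ is positive. Hence $\ell(w)=\sum_c\ell(\pi_c)$ and
$$\mathfrak n(w)=\bigoplus_{c=1}^m\Ad(\bar\tau_{c-1})\,\mathfrak n(\pi_c).$$
The space $\mathfrak n(\pi_c)$ is a module over $\mathfrak l_{\iota_{c-1}(J)}$. By \eqref{eq:tau}, the $c$-th summand is an $\mathfrak l_J$-module with the same character as $X_c$. Thus $\mathfrak n(w)\cong X$ as $L$-modules.

In particular $N_J$ normalizes $N(w)$. By \eqref{eq:tau} we also have $N_J\subseteq\bar wN\bar w^{-1}$. So the left action of $N_J$ on $Z_w$ is conjugation on $N(w)$. The map $\exp\colon\mathfrak n(w)\to N(w)\cong Z_w$ is therefore the required isomorphism.

For the grading, put $\delta_c=\tau_{c-1}\alpha_{a_c}$. This root differs from $\alpha_{a_c}$ by a combination of simple roots of $I_{c-1}$. So the $\delta_c$ form a basis of the root lattice modulo the $\alpha_j$, $j\in J$. If $\gamma\in\Phi(\pi_c)$ has $\alpha_{a_c}$-coefficient $r$, then $\tau_{c-1}\gamma$ has class $r\delta_c$. Hence the degree in the root lattice determines the $\Z^m$-degree. It also determines the $L$-weight.
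\end{proof}

\section{Generalized Minors}\label{S:minors}

Let $\xi_{\omega_i}$ be a highest weight vector of the irreducible module of highest weight $\omega_i$. The vector $\xi_{u\omega_i}=\bar u\,\xi_{\omega_i}$ depends only on the weight $u\omega_i$. The \emph{minor} $D(u\omega_i,u'\omega_i)$ is the function sending $g\in N$ to the coefficient of $\xi_{u\omega_i}$ in $g\,\xi_{u'\omega_i}$.

If $\ell(us_j)>\ell(u)$ and $\ell(u's_j)>\ell(u')$, then
\begin{multline}\label{eq:FZ}
D(u\omega_j,u'\omega_j)\,D(us_j\omega_j,u's_j\omega_j)\\
=D(us_j\omega_j,u'\omega_j)\,D(u\omega_j,u's_j\omega_j)+\prod_{i\ne j}D(u\omega_i,u'\omega_i)^{-c_{ij}}.
\end{multline}
This is \cite[Theorem 1.17]{FZ}; see \cite{Wi} for Kac--Moody groups.

Fix a reduced word $\ii=(i_1,\dots,i_n)$ of $w$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $A=\C[Z_w]$. The group $N\cap\bar wN\bar w^{-1}$ fixes each $\xi_{w_k\omega_i}$, so $D(u\omega_i,w_k\omega_i)\in A$.

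Suppose that $\ell(us_j)>\ell(u)$. Then $\bar u\exp(te_j)\bar u^{-1}$ lies in $N$, and
$$(\partial_{u,j}f)(g)=\tfrac{d}{dt}\big|_{t=0}\,f\big(\bar u\exp(te_j)\bar u^{-1}g\big)$$
defines a locally nilpotent derivation of $A$. We have $f_j\xi_{\omega_i}=0$ for $i\neq j$, $f_j\xi_{\omega_j}=\xi_{s_j\omega_j}$ and $f_j^2\xi_{\omega_j}=0$. Hence
\begin{equation}\label{eq:der}
\begin{gathered}
\partial_{u,j}D(u\omega_i,-)=0\quad(i\ne j),\\
\partial_{u,j}D(u\omega_j,-)=D(us_j\omega_j,-),\qquad \partial_{u,j}D(us_j\omega_j,-)=0.
\end{gathered}
\end{equation}

For a locally nilpotent derivation $\partial$ of $A$ and $f\neq0$, put $\deg_\partial f=\max\{r\mid\partial^rf\ne0\}$. By the Leibniz rule, $\deg_\partial$ is additive on products. In particular, every factor of a nonzero element of $\ker\partial$ lies in $\ker\partial$.

Now fix $J\subseteq I$ of finite type. Then $A^{N_J}$ is the common kernel of the $\partial_{1,j}$, $j\in J$.

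\begin{definition}
Put $u_0=1$. If $i_k\in J$ and $\ell(u_{k-1}s_{i_k})>\ell(u_{k-1})$, put $u_k=u_{k-1}s_{i_k}$ and call $k$ a \emph{step}. Otherwise put $u_k=u_{k-1}$.
\end{definition}

Thus $u_k$ is the Demazure product of those letters among $i_1,\dots,i_k$ that lie in $J$.

\begin{lemma}\label{L:inv}
Each $D(u_k\omega_i,w_k\omega_i)$ is $N_J$-invariant.
\end{lemma}

\begin{proof}
For any word $(j_1,\dots,j_s)$ with Demazure product $u$, the vectors $f_{j_1}^{r_1}\cdots f_{j_s}^{r_s}\xi_{\omega_i}$ span the Demazure module $V_u$, which is generated by $\xi_{u\omega_i}$ under the $e$'s \cite[Chapter 8]{Ku}. Apply this to $(i_1,\dots,i_k)$. A weight space of $V_{w_k}$ whose weight lies in $\omega_i-\sum_{j\in J}\Z\alpha_j$ is spanned by monomials that use only letters of $J$. It is therefore contained in $V_{u_k}$.

All weights of $V_{u_k}$ are at least $u_k\omega_i$. So for $j\in J$, the weight $u_k\omega_i-\alpha_j$ does not occur in $V_{w_k}$. Since $g\,\xi_{w_k\omega_i}\in V_{w_k}$ for $g\in N$, the vector $e_jg\,\xi_{w_k\omega_i}$ has no component of weight $u_k\omega_i$. Hence $\partial_{1,j}$ kills the minor.
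\end{proof}

\section{Graded Upper Cluster Algebras}\label{S:UCA}

A \emph{seed} $\s=(B,\x)$ consists of a finite set $V$ of mutable and frozen vertices, a skew-symmetrizable integer matrix $B=(b_{kl})_{k,l\in V}$, and algebraically independent elements $\x=(x_k)_{k\in V}$ of a field. We keep the entries between frozen vertices and mutate them by the usual rule. If $B$ is skew-symmetric, we identify it with the ice quiver $\Delta$ having $[b_{kl}]_+$ arrows $k\to l$. Put
$$y_k=\prod_lx_l^{-b_{kl}},\qquad P_k=\prod_lx_l^{[b_{kl}]_+}+\prod_lx_l^{[-b_{kl}]_+}.$$
Mutation at a mutable vertex $k$ replaces $x_k$ by $x_k'=P_k/x_k$.

The seed has \emph{full rank} if the mutable rows of $B$ are linearly independent. This property is preserved by mutation \cite{BFZ}. \emph{All seeds in this section have full rank.} So for mutable $k$, the two monomials of $P_k$ are distinct and coprime, and $P_k$ is not a unit in the Laurent ring.

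Let $\mathcal U(\s)$ be the intersection of the Laurent rings of all seeds mutation-equivalent to $\s$. The \emph{upper cluster algebra} (UCA) $\uca(\s)$ is the subring of elements that are polynomial in the frozen variables in every such seed.

\begin{lemma}\label{L:crit}
A Laurent polynomial $f$ in $\x$ lies in $\uca(\s)$ if and only if both of the following hold.
\begin{enumerate}
\item It is polynomial in the frozen variables.
\item For each mutable $k$, if $f=\sum_rf_rx_k^r$ with $f_r$ free of $x_k$, then $P_k^{\,r}$ divides $f_{-r}$ in the Laurent ring for all $r>0$.
\end{enumerate}
In particular, a Laurent monomial that lies in $\uca(\s)$ is a monomial.
\end{lemma}

\begin{proof}
We have $f=\sum_rf_rP_k^r(x_k')^{-r}$. So (2) says that $f$ is Laurent in each adjacent seed. By full rank this is equivalent to $f\in\mathcal U(\s)$ \cite[Corollary 1.9]{BFZ}. No frozen variable divides $P_k$ as a polynomial. So the same formula shows that, for $f\in\mathcal U(\s)$, condition (1) passes from any seed to the adjacent ones. The last claim holds because $P_k$ is not a unit.
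\end{proof}

For $S\subseteq V$, the \emph{restriction} $\s|_S$ has the variables $\x_S=(x_k)_{k\in S}$ and the principal submatrix of $B$ on $S$. Its mutable vertices are the mutable $k\in S$ with $b_{kl}=0$ for all $l\notin S$. It has full rank.

\begin{lemma}\label{L:restrict}
We have $\uca(\s)\cap\C(\x_S)=\uca(\s|_S)$.
\end{lemma}

\begin{proof}
Elements of either side are Laurent polynomials in $\x_S$. We compare the conditions of Lemma \ref{L:crit} for such a polynomial $f$. The conditions at vertices outside $S$ hold automatically. At a vertex of $S$ whose status is unchanged, the two conditions agree.

Let $k\in S$ be mutable in $\s$, with $b_{kl}\neq0$ for some $l\notin S$. The two monomials of $P_k$ have different degrees in $x_l$. So $P_k$ divides no nonzero Laurent polynomial that is free of $x_l$. Condition (2) at $k$ therefore says exactly that $f$ is polynomial in $x_k$.
\end{proof}

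The next lemma lets us recognize a mutation without knowing the matrix.

\begin{lemma}\label{L:binom}
Let $k\neq l$, and let $m_1,m_2$ be Laurent monomials free of $x_k$ and $x_l$. Suppose that $f=(m_1x_l+m_2)/x_k$ lies in $\uca(\s)$. Then $k$ is mutable and $f=m\,x_k'$, where $m$ is a monomial in variables that occur in $m_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:crit}, $k$ is mutable and $P_k$ divides $m_1x_l+m_2$. This binomial is linear in $x_l$ with unit coefficients, so it is irreducible in the Laurent ring. Hence $m_1x_l+m_2=mP_k$ for a Laurent monomial $m$, and $f=mx_k'$. By Lemma \ref{L:crit} for the mutated seed, $m$ is a monomial. Finally, $m_2$ is $m$ times a monomial of $P_k$.
\end{proof}

\begin{lemma}\label{L:graded}
Suppose that the ring $\uca(\s)$ is graded by a lattice, and that each $x_k$ is homogeneous of degree $\bsig(k)$. Then $y_k$ has degree zero for every mutable $k$.
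\end{lemma}

\begin{proof}
Otherwise the two homogeneous components of $x_k'$ are Laurent monomials in $\uca(\s)$ with $x_k$ in the denominator. This contradicts Lemma \ref{L:crit}.
\end{proof}

In this situation $\bsig$ is a weight configuration in the sense of \cite{Fs1}, and we write $\uca(\s;\bsig)$ for the graded UCA.

\section{$\C[Z_w]^{N_J}$ as a UCA}\label{S:cell}

\subsection{The standard seed}
Let $\ii'$ be the word $\ii$, followed by a new letter $0$, followed by all letters of $I$ in a fixed order. For $k\in[n]$, let $k^+$ and $k^-$ be the next and previous positions of the letter $i_k$ in $\ii'$. The \emph{standard seed} $\s^0$ has vertex set $[n]$ and variables
$$x_k=D(\omega_{i_k},w_k\omega_{i_k}).$$
The vertex $k$ is frozen if $k^+>n$. The matrix is defined by
\begin{equation}\label{eq:y}
y_k=\frac{x_{k^+}}{x_{k^-}}\prod_{l<k<l^+<k^+}x_l^{-c_{i_li_k}}\prod_{k<l<k^+<l^+}x_l^{c_{i_li_k}},
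\end{equation}
where factors with no index in $[n]$ are omitted. The extra letters only affect entries between frozen vertices. For mutable $k$, the last variable occurring in $y_k$ is $x_{k^+}$. So $\s^0$ has full rank.

\begin{theorem}[\cite{GLS,GY}]\label{T:GLS}
We have $A=\uca(\s^0)$.
\end{theorem}

\begin{proof}
The polynomial ring $A$ is generated by the cluster variables and frozen variables of $\s^0$. This is \cite[Theorem 3.3]{GLS} for symmetric $C$, and \cite[Theorem 7.3]{GY} at $q=1$ in general. So $A\subseteq\uca(\s^0)$, by the Laurent phenomenon and Lemma \ref{L:crit}.

By the last claim of that lemma, the variables of any seed are irreducible in $A$. So the reduced denominator of $f\in\uca(\s^0)$ is a product of mutable variables $x_k$. It is not divisible by $x_k$, because it is also a product of variables of the seed mutated at $k$. Hence $f\in A$.
\end{proof}

\subsection{The seed of invariants}
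The following is M\'enard's sequence \cite{Me,BY} for the element $u_n$.

\begin{definition}\label{D:alg}
We define seeds $\s^p=(B^p,\x^p)$ for $1\le p\le n$. The vertex set $V^p$ is $[n]$ with the steps $\le p$ removed. If $p$ is not a step, put $\s^p=\s^{p-1}$. If $p$ is a step, let $p=k_1<\dots<k_t$ be the positions in $[p,n]$ carrying the letter $i_p$. Then change $\s^{p-1}$ as follows.
\begin{enumerate}
\item Mutate at $k_1,\dots,k_{t-1}$, in this order.
\item Restrict to the complement of $k_t$. This deletes $k_t$ and freezes its neighbors.
\item Relabel $k_b$ as $k_{b+1}$ for $1\le b<t$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:cell}
Every vertex mutated in Definition \ref{D:alg} is mutable at that moment. The seed $\s^n$ has full rank, and
$$\C[Z_w]^{N_J}=\uca(\s^n).$$
Each variable $x^n_k$ is a factor of $D(u_k\omega_{i_k},w_k\omega_{i_k})$.
\end{theorem}

\begin{proof}
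For $i\in I$ and $0\le k,p\le n$, put $F^p_{i,k}=D(u_{\min(p,k)}\omega_i,w_k\omega_i)$. We prove the following by induction on $p$.
\begin{enumerate}
\item[(a)] The seed $\s^p$ is defined and has full rank, and $\uca(\s^p)=A\cap\C(\x^p)\supseteq A^{N_J}$.
\item[(b)] Each $F^p_{i,k}$ is a monomial in the $x^p_l$ with $l\le k$. For $k\in V^p$, the variable $x^p_k$ occurs in $F^p_{i_k,k}$.
\end{enumerate}
For $p=0$, (a) is Theorem \ref{T:GLS}. Part (b) holds because $F^0_{i,k}$ is $1$ or the last $x_l$ with $l\le k$ and $i_l=i$. Nothing changes when $p$ is not a step.

So let $p$ be a step. Put $j=i_p$, $u=u_{p-1}$ and $\partial=\partial_{u,j}$, and write $x_l=x_l^{p-1}$. The derivation $\partial$ comes from a root subgroup of $N_J$. With $k_0=p-1$, put
$$G_b=F^{p-1}_{j,k_b}=D(u\omega_j,w_{k_b}\omega_j),\qquad H_b=\partial G_b\qquad(0\le b\le t).$$

\emph{Step 1: an identity.}
By Lemma \ref{L:inv}, $\partial$ kills $F^{p-1}_{i,k}$ for $k<p$. In particular $H_0=0$. By \eqref{eq:der}, it also kills $F^{p-1}_{i,k}$ for $k\geq p$ and $i\ne j$. In both cases $F^p_{i,k}=F^{p-1}_{i,k}$.

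In the remaining case we have $i=j$ and $k\geq p$. Let $k_b$ be the last of $k_1,\dots,k_t$ that is at most $k$. Then $F^{p-1}_{j,k}=G_b$ and $F^p_{j,k}=H_b$. Moreover $\partial H_b=0$.

Apply \eqref{eq:FZ} with $u'=w_{k_b-1}$. For $1\le b\le t$ we get
\begin{equation}\label{eq:GH}
G_{b-1}H_b=H_{b-1}G_b+M_b,\qquad M_b=\prod_{i\neq j}\big(F^{p-1}_{i,k_b-1}\big)^{-c_{ij}}.
\end{equation}
Hence $H_b/G_b=\sum_{c=1}^bM_c/(G_{c-1}G_c)$. By (b), each summand is a Laurent monomial with coefficient one. So the quotients $H_b/G_b$, $0\le b\le t$, are pairwise distinct. In particular $\deg_\partial G_b=1$ for $b\ge1$.

\emph{Step 2: degrees of the variables.}
Call $l\in V^{p-1}$, and the variable $x_l$, \emph{inert} if $l\notin\{k_1,\dots,k_t\}$. An inert $x_l$ divides $F^{p-1}_{i_l,l}$, which is killed by $\partial$. So $\partial x_l=0$.

For $b\geq1$, the monomial $G_b$ has degree one. So it has exactly one factor $x_q$ outside $\ker\partial$, and this factor has exponent one and degree one. By (b), $q\in\{k_1,\dots,k_b\}$. Since $H_b/G_b=\partial x_q/x_q$, different $b$ give different $q$. Thus $q=k_b$, and
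$$G_b=m_b\,x_{k_b},\qquad\deg_\partial x_{k_b}=1,$$
where $m_b$ is a monomial in inert variables with labels $<k_b$. It follows that every $F^{p-1}_{i,k}$ killed by $\partial$ is a monomial in inert variables. In particular, $M_b$ is a monomial in inert variables with labels $<k_b$.

\emph{Step 3: the mutations.}
By \eqref{eq:GH} and induction on $b$, each $H_b$ lies in $A\cap\C(\x^{p-1})=\uca(\s^{p-1})$. By Lemma \ref{L:crit}, $H_1=M_1/G_0$ is a monomial in inert variables with labels $<k_1$.

We claim that for $2\le b\le t$ the vertex $k_{b-1}$ is mutable. We also claim that, after the mutations at $k_1,\dots,k_{b-1}$,
\begin{equation}\label{eq:H}
H_b=x'_{k_{b-1}}\cdot(\text{a monomial in inert variables with labels}<k_b).
\end{equation}
Suppose that the mutations at $k_1,\dots,k_{b-2}$ have been performed. By induction, $H_{b-1}$ is a monomial in the current seed, free of $x_{k_{b-1}}$ and $x_{k_b}$. Equation \eqref{eq:GH} reads
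$$H_b=\frac{(H_{b-1}m_b/m_{b-1})\,x_{k_b}+M_b/m_{b-1}}{x_{k_{b-1}}}.$$
Lemma \ref{L:binom} now gives both claims.

So $\s^p$ is defined and has full rank. Its variables are the inert ones and $x^p_{k_b}=x'_{k_{b-1}}$ for $2\le b\le t$. Statement (b) for $p$ follows from Step 1, Step 2, \eqref{eq:H} and the description of $H_1$.

\emph{Step 4: the deletion.}
Since $\partial H_b=0$, equation \eqref{eq:H} gives $\partial x'_{k_{b-1}}=0$. So after the mutations, $\partial$ kills every variable except $x_{k_t}$, and it does not kill $x_{k_t}$. By the chain rule, the kernel of $\partial$ on $\C(\x^{p-1})$ is exactly $\C(\x^p)$. Lemma \ref{L:restrict} gives
$$\uca(\s^p)=\uca(\s^{p-1})\cap\C(\x^p)=A\cap\C(\x^p).$$
This ring equals $\uca(\s^{p-1})\cap\ker\partial$, so it contains $A^{N_J}$. This proves (a) and completes the induction.

Finally take $p=n$. By (b), $x^n_k$ divides $F^n_{i_k,k}$, which is $N_J$-invariant by Lemma \ref{L:inv}. So each $\partial_{1,j}$ with $j\in J$ kills all $x^n_k$, and hence kills $\C(\x^n)$. Therefore $A\cap\C(\x^n)\subseteq A^{N_J}$, and (a) gives equality.
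\end{proof}

\section{$\SI_{\beta^\flat}(Q^\flat)$ as a UCA}\label{S:main}

For an admissible module $X$, choose a reduced word for the element $w$ of Proposition \ref{P:real}. Let $\s_X$ be the resulting seed $\s^n$.

\begin{theorem}\label{T:adm}
For every admissible $X$, we have $\C[X]^U\cong\uca(\s_X;\bsig)$ as graded algebras. The seed $\s_X$ has full rank, and it is skew-symmetric if $X$ is simply laced.
\end{theorem}

\begin{proof}
Combine Proposition \ref{P:real} and Theorem \ref{T:cell}. The variables of $\s_X$ are factors of minors, which are homogeneous for the root lattice. So they are homogeneous too, and Lemma \ref{L:graded} applies.
\end{proof}

Now let $Q$ be a quiver without loops, and put $L=\SL_\beta$. An arrow $a$ with $\beta(ta)=p$ and $\beta(ha)=q$ contributes the upper right $p\times q$ block of $\mathfrak{sl}_{p+q}$. Since $ta\neq ha$, this block is a nilradical as in Definition \ref{D:adm}. So $\Rep_\beta(Q)$ is admissible and simply laced.

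Here is the diagram and the word in this case. Start with an ordered chain of $\beta(v)-1$ nodes for each vertex $v$; these nodes form $J$. Then treat the arrows one at a time, as follows.
\begin{enumerate}
\item Join the current chain of $ta$, a new node $a$, and the current chain of $ha$ into one chain $\nu_1,\dots,\nu_{p+q-1}$. Thus $\nu_p=a$.
\item For $r=0,1,\dots,q-1$, append $(\nu_{p+r},\nu_{p+r-1},\dots,\nu_{r+1})$ to the word.
\item Declare $(\nu_1,\dots,\nu_{q-1})$ to be the new chain of $ha$, and $(\nu_{q+1},\dots,\nu_{p+q-1})$ the new chain of $ta$.
\end{enumerate}
The word in (2) is a reduced word of the block transposition $\pi_c$, and (3) describes $\iota_c$. Formula \eqref{eq:y} and Definition \ref{D:alg} then produce a seed, which we denote by $(\Delta_{Q,\beta},\x)$. Lemma \ref{L:transfer} and Theorem \ref{T:adm} give our first main result.

\begin{theorem}\label{T:quiver}
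For every quiver $Q$ without loops and every dimension vector $\beta$,
$$\SI_{\beta^\flat}(Q^\flat)\cong\C[\Rep_\beta(Q)]^{U_\beta}\cong\uca(\Delta_{Q,\beta},\x;\bsig).$$
Here $\bsig$ records the weight and the degree in each arrow of $Q$.
\end{theorem}

\part{The Cluster Models}

\section{The QP Models}\label{S:QP}

\subsection{Generic characters and pointed bases}
We use quivers with potentials as in \cite{DWZ}. Let $W$ be a potential on an ice quiver $\Delta$, with finite-dimensional Jacobian algebra. Write $\mathsf P_v$ and $\mathsf I_v$ for its indecomposable projective and injective modules. For $g\in\Z^{\Delta_0}$, let $\Coker(g)$ be the cokernel of a general map
$$\bigoplus_v\mathsf P_v^{\oplus[g_v]_+}\longrightarrow\bigoplus_v\mathsf P_v^{\oplus[-g_v]_+}.$$
The \emph{generic character} is
$$C_W(g)=\x^g\sum_e\chi\big(\Gr^e(\Coker(g))\big)\,\mathbf y^e,$$
where $\Gr^e$ is the variety of quotient modules of dimension vector $e$.

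Following \cite{Fs1,Fk2}, call $g$ \emph{$\mu$-supported} if $\Coker(g)$ vanishes at all frozen vertices. The pair $(\Delta,W)$ is a \emph{polyhedral cluster model} if the $\mu$-supported vectors are the lattice points of a polyhedron, and their generic characters form a basis of $\uca(\Delta,\x)$.

A \emph{reddening sequence} of a square skew-symmetrizable matrix is a sequence of mutations after which all $c$-vectors are nonpositive. We call a map \emph{piecewise linear} if it is linear on each cone of a finite complete rational fan.

\begin{theorem}[Qin \cite{Q}]\label{T:Qin}
Let $\s$ be a seed of full rank whose mutable part has a reddening sequence. Then $\mathcal U(\s)$ has a basis $\{z_h\}_{h\in\Z^V}$ that contains all cluster monomials and has the following properties.
\begin{enumerate}
\item We have $z_h=\x^h\sum_{0\le e\le d(h)}c_{h,e}\,\mathbf y^e$ with $c_{h,0}=c_{h,d(h)}=1$, where $e$ and $d(h)$ are indexed by the mutable vertices.
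\item Let $\check h$ be the exponent of $\x^h\mathbf y^{d(h)}$. The map $h\mapsto\check h$ is injective and piecewise linear.
\end{enumerate}
One may take the theta basis of \cite{GHKK}. Suppose instead that $\s$ is skew-symmetric, and that its mutable part carries a nondegenerate potential with finite-dimensional Jacobian algebra. Then one may take $c_{h,e}=\chi(\Gr^e(\Coker(g)))$, where $g$ is the mutable part of $h$.
\end{theorem}

The basis statements are \cite[Theorems 1.2.1 and 1.2.3]{Q}, the second of which uses \cite[Theorem 1.3]{P}. Properties (1) and (2) are in \cite[Section 3]{Q}. There $h\mapsto\check h$ is identified with a composition of tropical mutations and a linear bijection. By full rank, $d$ is piecewise linear as well.

\subsection{A criterion}
The hypothesis in the next proposition concerns the whole matrix, including the frozen vertices.

\begin{proposition}\label{P:crit}
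Let $\s=(B,\x)$ be a seed of full rank such that the square matrix $B$ has a reddening sequence.
\begin{enumerate}
\item There is a rational polyhedral cone $\G\subseteq\R^V$ such that $\uca(\s)$ has a basis $\{z_g\}_{g\in\G\cap\Z^V}$ containing all cluster monomials. Each $z_g$ is $\x^g$ times a polynomial with constant term one in the $y_k$, $k$ mutable.
\item Suppose that $B$ is given by a quiver $\Delta$ with a rigid potential $W$ whose Jacobian algebra is finite-dimensional. Then $(\Delta,W)$ is a polyhedral cluster model, with cone
$$\G=\{g\mid g\cdot\dv S\ge0\text{ for all submodules }S\subseteq\mathsf I_v\text{ and all frozen }v\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Define a seed $\hat\s$ as follows. Make all vertices of $V$ mutable. For each formerly frozen $v$, add a frozen vertex $v'$ with variable $t_v$, joined only to $v$, so that $y_v$ is replaced by $t_vy_v$. The other $y_k$ are unchanged. The seed $\hat\s$ has full rank, and $\hat\s|_V=\s$. By Lemmas \ref{L:crit} and \ref{L:restrict},
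$$\uca(\s)=\mathcal U(\hat\s)\cap\C(\x).$$
The mutable part of $\hat\s$ is $B$, so Theorem \ref{T:Qin} gives a basis $\{z_h\}$ of $\mathcal U(\hat\s)$. The lowest and highest degrees of $z_h$ in $t_v$ are $h_{v'}$ and $\check h_{v'}=h_{v'}+d_v(h)$.

\emph{The basis restricts to $\uca(\s)$.}
Write $h\preceq h'$ if $h'-h$ is the exponent of a monomial in the $y$-variables of $\hat\s$. By full rank this is a partial order, and $h\preceq h'$ implies $h_{v'}\le h'_{v'}$. Every exponent occurring in $z_h$ lies between $h$ and $\check h$.

Let $0\neq f\in\uca(\s)$, and write $f=\sum_{h\in H}\lambda_hz_h$ with all $\lambda_h\neq0$. Fix $v$. Among the $h\in H$ with least $h_{v'}$, choose one that is minimal for $\preceq$. The exponent $h$ occurs in no other term of the sum, so it occurs in $f$. Since $f$ is free of $t_v$, we get $\min_Hh_{v'}=0$.

Similarly, among the $h\in H$ with greatest $\check h_{v'}$, choose one for which $\check h$ is maximal. The map $h\mapsto\check h$ is injective, so the exponent $\check h$ occurs in $f$. Hence $\max_H\check h_{v'}=0$.

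As $h_{v'}\le\check h_{v'}$, every $h\in H$ satisfies $h_{v'}=d_v(h)=0$. Conversely, if these equalities hold for all $v$, then $z_h$ is free of all $t_v$. Put
$$\G=\{g\in\R^V\mid d_v(g,0)=0\text{ for all frozen }v\},\qquad z_g=z_{(g,0)}.$$
We have shown that the $z_g$ with $g\in\G\cap\Z^V$ form a basis of $\uca(\s)$. The cluster monomials of $\s$ are cluster monomials of $\hat\s$ that are free of the $t_v$. So they belong to this basis.

\emph{The set $\G$ is a polyhedral cone.}
Since $d$ is piecewise linear, $\G$ is a finite union of rational polyhedral cones. Choose a translation-invariant total order on $\Z^V$ in which the exponents of the mutable $y_k$ are positive. Then $g$ is the least exponent of $z_g$. So $\G\cap\Z^V$ is the set of least exponents of the nonzero elements of $\uca(\s)$, and it is closed under addition.

It follows that $\G$ contains every rational point on a segment between two of its rational points. It is closed and its rational points are dense in it, so it is convex. A convex finite union of finitely generated rational cones is finitely generated. This proves (1).

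For (2), recall that rigid potentials are nondegenerate \cite{DWZ}. So we may use the generic basis in Theorem \ref{T:Qin}. Then $d(g,0)=\dv\Coker(g)$. Hence $\G\cap\Z^V$ is the set of $\mu$-supported vectors, and $z_g=C_W(g)$ on it.

It remains to find the inequalities. By \cite[Theorem 3.6]{Ft}, for every module $M$ and every $g\in\Z^V$ there is $r\geq1$ with
$$\dim\Hom(\Coker(rg),M)=r\max_{S\subseteq M}(-g\cdot\dv S).$$
For $M=\mathsf I_v$, the left side is $d_v(rg,0)=r\,d_v(g,0)$. So $d_v(g,0)=\max_{S\subseteq\mathsf I_v}(-g\cdot\dv S)$, which gives the stated description of $\G$.
\end{proof}

\subsection{$(\Delta_{Q,\beta},W)$ is a cluster model}

\begin{lemma}\label{L:red}
The square matrix $B^n$ of Definition \ref{D:alg} has a reddening sequence. If $C$ is symmetric, its quiver has a rigid potential with finite-dimensional Jacobian algebra.
\end{lemma}

\begin{proof}
We first show that $\ii'$ is a reduced word for a larger Cartan matrix. Scale $d$ to be integral, with all $d_i=1$ if $C$ is symmetric. Add a node $0$ with $d_0=1$, $c_{i0}=-1$ and $c_{0i}=-d_i$ for $i\in I$.

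Let $\kappa$ be the product of the $s_i$, $i\in I$, in the chosen order. For $\gamma\in\Phi(\kappa)$, the root $s_0\gamma$ has positive $\alpha_0$-coefficient. So $s_0\kappa$ is reduced, and all roots of $\Phi(s_0\kappa)$ have positive $\alpha_0$-coefficient. The element $w$ does not change this coefficient. Hence $\ii'$ is reduced.

The mutable vertices of the standard seed of $\ii'$ are exactly $1,\dots,n$, and its mutable part is $B^0$. The mutable part of a standard seed has a reddening sequence, by \cite[Section 13]{GLS} in the symmetric case and \cite[Section 4]{SW} in general. In the symmetric case it also has a rigid potential with finite-dimensional Jacobian algebra \cite[Section 6]{BIRS}.

The matrix $B^n$ is obtained from $B^0$ by mutations and by passing to principal submatrices. Both operations preserve the existence of a reddening sequence; see \cite{Mu}, and \cite{CL} for skew-symmetrizable matrices. Both also preserve rigidity and finite-dimensionality of the Jacobian algebra \cite[Corollaries 6.6 and 6.11, Proposition 8.9]{DWZ}. Rigid quivers with potentials have no $2$-cycles, so their mutations lift the matrix mutations.
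\end{proof}

We let $W$ be the potential obtained from that of \cite{BIRS} by the mutations and restrictions of Definition \ref{D:alg}. Theorem \ref{T:adm}, Lemma \ref{L:red} and Proposition \ref{P:crit} give our second main result.

\begin{theorem}\label{T:model}
Let $X$ be admissible.
\begin{enumerate}
\item The algebra $\C[X]^U$ has a homogeneous basis that contains all cluster monomials and is indexed by the lattice points of a rational polyhedral cone $\G_X$. The element indexed by $g$ has degree $g\bsig=\sum_kg_k\bsig(k)$.
\item If $X$ is simply laced, then the quiver of $\s_X$ with the rigid potential $W$ is a polyhedral cluster model. Its cone is given by Proposition \ref{P:crit}(2). In particular, this holds for $(\Delta_{Q,\beta},W)$, for every $Q$ without loops and every $\beta$.
\end{enumerate}
\end{theorem}

\section{Computing Multiplicities}\label{S:mult}

Let $\G_X(\lambda,\alpha)$ be the fibre of $\bsig\colon\G_X\to\R^{J}\times\R^m$ over a weight $\lambda$ and a degree $\alpha$. Only constants have degree zero, so the fibre over zero is a point. Hence all fibres are polytopes. By Theorem \ref{T:model}, the multiplicity of the irreducible module of highest weight $\lambda$ in $\C[X]_\alpha$ is the number of lattice points in $\G_X(\lambda,\alpha)$.

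The statement about bases extends to quivers with loops and without flags.

\begin{corollary}
For every quiver $Q$ and every $\beta$, each of the rings $\C[\Rep_\beta(Q)]^{U_\beta}$ and $\SI_\beta(Q)$ has a homogeneous basis indexed by the lattice points of a rational polyhedral cone.
\end{corollary}

\begin{proof}
Replace each loop at a vertex $v$ by a $2$-cycle through a new vertex of dimension $\beta(v)$. By the first fundamental theorem, $\C[\Rep_\beta(Q)]$ is the ring of invariants of the general linear groups at the new vertices. These invariants are the highest weight vectors of weight zero for those groups. So $\C[\Rep_\beta(Q)]^{U_\beta}$ is spanned by the basis elements of Theorem \ref{T:model} whose indices satisfy certain linear equations. Requiring the $\SL_\beta$-weight to vanish as well gives $\SI_\beta(Q)$.
\end{proof}

Now let $Q$ be the $m$-arrow Kronecker quiver with $\beta=(l_1,l_2)$, and let $\G_{l_1,l_2}^m$ be its cone. We label highest weights by pairs of partitions $(\mu,\nu)$, as in the Cauchy decomposition. For $\omega\in\mathfrak S_m$, put $\lambda^\omega(i)=\lambda(i)-i+\omega(i)$.

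\begin{corollary}\label{C:KC}
Let $\mu,\nu,\lambda$ be partitions of the same number, with at most $l_1,l_2,m$ parts respectively. Then
$$g_{\mu,\nu}^\lambda=\sum_{\omega\in\mathfrak S_m}\sgn(\omega)\,\big|\G_{l_1,l_2}^m(\mu,\nu,\lambda^\omega)\cap\Z^{V}\big|,$$
where $V$ is the vertex set of $\Delta_{Q,\beta}$.
\end{corollary}

\begin{proof}
The component of degree $(\mu,\nu,\alpha)$ has dimension $\langle s_\mu*s_\nu,h_\alpha\rangle$, where $*$ is the Kronecker product. Expand $s_\lambda$ by the Jacobi--Trudi identity, as in \cite{Fk1}.
\end{proof}

A formula of this shape also follows from \cite{Fk2} by padding to $l=\max(l_1,l_2)$. What is added here is that the cone belongs to a cluster model of the rectangular ring itself.

\begin{example}
Take $m=2$ and $\beta=(2,3)$, with arrows $a,b$. The initial chains are $(1)$ and $(2,3)$. The arrow $a$ gives the chain $(1,a,2,3)$, and then $b$ gives $(3,b,1,a)$. So the Dynkin diagram is a pentagon, and
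$$\ii=(a,1,2,a,3,2,b,3,1,b,a,1).$$
The steps are $2,3,5,6$. They prescribe the following operations, each followed by relabeling:
\begin{itemize}
\item mutate at $2$ and $9$, and delete $12$;
\item mutate at $3$, and delete $6$;
\item mutate at $5$, and delete $8$;
\item delete $6$.
\end{itemize}
The final seed has mutable vertices $1,7,9$ and frozen vertices $4,8,10,11,12$. Its exchange relations are
\begin{gather*}
x_1x_1'=x_8x_9+x_4x_7^2,\qquad x_7x_7'=x_8x_9+x_1^2x_{10},\\
x_9x_9'=x_4x_7x_{12}+x_1x_{10}x_{11}.
\end{gather*}
Let the two matrices be $(a_{rs})$ and $(b_{rs})$, with rows $A_1,A_2$ and $B_1,B_2$. Write $|\cdots|$ for the leftmost maximal minor of the listed rows. Up to nonzero scalars,
\begin{gather*}
x_1=a_{21},\qquad x_7=b_{21},\qquad x_9=|A_2B_2|,\qquad x_8=a_{11}b_{21}-a_{21}b_{11},\\
x_4=|A_1A_2|,\qquad x_{10}=|B_1B_2|,\qquad x_{11}=|A_1A_2B_2|,\qquad x_{12}=|A_2B_1B_2|.
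\end{gather*}
A seed for this particular ring, also with three mutable and five frozen variables, is used in \cite{FX}.
\end{example}

\end{document}
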